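\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator\Length{Length}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\Tr{\mathsf{Tr}}
\DeclareMathOperator\tr{\mathsf{tr}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathsf V}
\newcommand{\h}{\mathsf H}
\newcommand{\bh}{\mathsf B(\mathsf H)}
\newcommand{\GO}{\mathsf G(\Omega)}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[Finsler geometry and injectivity]{Finsler geometry of the general linear group and injectivity of operator algebras}
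\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the group of invertible elements of a $C^*$-algebra, with the left-invariant Finsler metric of the spectral norm. We prove that a path of length at most $2$ is minimal if and only if it has a conserved momentum; for matrices, the resulting equation is that of the free rigid body. We show that unital completely positive maps preserve the balls of radius at most $1$ around the identity, so these balls are convex, and this radius is optimal. We then prove that the distance detects amenability: a von Neumann algebra acting on $\h$ is injective if and only if its group of invertible elements is locally isometrically embedded in that of $\bh$. For an inclusion of $C^*$-algebras, the same condition at all matrix levels is equivalent to the existence of a weak expectation. We derive the corresponding results for the structure group of the self-adjoint part of a factor.
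\end{abstract}

\maketitle

\setlength{\parindent}{0cm}

\section{Introduction}

The group $G_{\A}$ of invertible elements of a $C^*$-algebra $\A$ has a natural Finsler metric, the left translate of the spectral norm. Two parts of this geometry are well understood: the unitary group, following Porta and Recht \cite{pr} (see \cite{largrupos}), and the positive cone, following Corach, Porta and Recht \cite{cpr}. In both, one-parameter groups are short paths and the distance between nearby points is the norm of a logarithm. In particular, it does not change when $\A$ is replaced by a larger algebra. Much less is known about the whole group. Andruchow, Larotonda, Recht and Varela \cite{alrv} studied the analogous problem for Schatten norms, and the large scale geometry was studied in \cite{adm}. For the spectral norm, Larotonda \cite{largrupos} proved that one-parameter groups with self-adjoint generator are minimal. Larotonda and Luna \cite{ll} extended this to the group $\GO$ preserving the cone of a JB-algebra, and also treated the one-parameter groups inside the automorphism group. To our knowledge, the short paths between general endpoints had not been described, even for matrices. In this paper we describe them in every $C^*$-algebra, up to a fixed length. We also show that the distance in $G_{\A}$ does depend on the ambient algebra, at arbitrarily small scales, and that this dependence is governed exactly by amenability.

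\smallskip

The paper is organized as follows. In Section \ref{prelim} we introduce the distance $\dist_{\A}$ and the notion of a \textit{momentum} of a unit speed path $\gamma$. This is a nonzero functional $\varphi\in\A^*$ such that $x\mapsto\re\varphi(\gamma x\gamma^{-1})$ attains its norm at $\gamma^{-1}\gamma'$ at almost every time. In Section \ref{cone} we attach to $\varphi$ a family of positive functionals which is Lipschitz for Thompson's part metric, and from it we obtain an estimate that is independent of the algebra. Its consequences are collected in Section \ref{minimal}:

\smallskip

\textit{A unit speed path in $G_{\A}$ of length at most $2$ is minimal if and only if it has a momentum (Theorem \ref{geod}). For matrices, an invertible momentum evolves as a free rigid body (Theorem \ref{top}). If $\Phi:\B\to\A$ is unital and completely positive and $\dist_{\B}(1,b)\le1$, then $\dist_{\A}(1,\Phi(b))\le\dist_{\B}(1,b)$ (Theorem \ref{ucp}).}

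\smallskip

It follows that the balls of radius $r$ are convex exactly when $r\le1$, and that in a von Neumann algebra points at distance less than $2$ are joined by a metric geodesic. Section \ref{weak} contains our main result (Theorems \ref{main} and \ref{inj}):

\smallskip

\textit{Let $\A\subset\B$ be a unital inclusion of $C^*$-algebras. The inclusions $G_{M_n(\A)}\subset G_{M_n(\B)}$ are locally isometric for all $n$ if and only if there is a completely positive map $\B\to\A^{**}$ which is the identity on $\A$. A von Neumann algebra $\M\subset\bh$ is injective if and only if the single inclusion $G_{\M}\subset G_{\bh}$ is locally isometric.}

\smallskip

For instance, in a free group factor there are invertible elements arbitrarily close to $1$ that can be reached faster by leaving the factor. In Section \ref{str} we return to the metric of \cite{ll}. For the self-adjoint part of a factor we characterize the minimal paths of length at most $1$ in $\GO$, and we show that this metric also detects injectivity. We also see that the geodesics of the connection in \cite{ll} need not be minimal on any interval.

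\smallskip

Several ingredients come from earlier work. The necessity of a momentum is Pontryagin's maximum principle \cite{as}. Convexity of small images of Hilbert balls is a principle of Polyak \cite{polyak}; it relies on uniform convexity, which the spectral norm lacks. The Lax pair and the factorization in Section \ref{rigid} are those of Manakov \cite{manakov} and of Moser and Veselov \cite{mv}. A different geometric characterization of injectivity, by means of spaces of representations, is due to Andruchow, Corach and Stojanoff \cite{acs}. That an operator inequality may be solvable in $\bh$ but not in a subalgebra, and that this detects weak expectations, is known from Haagerup \cite{haagerup} and from Farenick, Kavruk and Paulsen \cite{fkp}. The last step in the proof of Theorem \ref{main} is modelled on Takesaki's criterion for conditional expectations \cite{takesaki} and on Petz's theorem on sufficient subalgebras \cite{petz}.

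\section{The general linear group and its Finsler metric}\label{prelim}

All $C^*$-algebras and their inclusions are unital, and ucp stands for unital completely positive. Functionals on $\A$ are regarded as normal functionals on $\A^{**}$. We write $x>y$ if $x-y$ is positive and invertible. A \textit{path} in a Banach space is a primitive of a bounded Bochner measurable function, and statements about derivatives hold almost everywhere.

\begin{defi}[Length and distance]
The \textit{speed} of a path $\gamma\subset G_{\A}$ is $\|\gamma^{-1}\gamma'\|$, and $\Length(\gamma)$ is the integral of the speed. The distance $\dist_{\A}(g,h)\in[0,\infty]$ is the infimum of the lengths of the paths joining $g,h$ in $G_{\A}$, and a path is \textit{minimal} if it attains this infimum. We put $B_r(\A)=\{g:\dist_{\A}(1,g)\le r\}$.
\end{defi}

\begin{rem}[Elementary properties]
The distance is left-invariant. If $r=\dist_{\A}(1,g)$, Gronwall's inequality and the series of the logarithm give
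\begin{equation}\label{gron}
\|g^{\pm1}\|\le e^r,\qquad \|g-1\|\le e^r-1,\qquad r\le-\log(1-\|g-1\|),
\end{equation}
the last one for $\|g-1\|<1$. Hence the distance is complete and induces the norm topology, and $B_r(\A)$ is closed in $\A$. Approximating $\gamma^{-1}\gamma'$ in $L^1$ by step functions and correcting the endpoint with a short exponential, we get
\begin{equation}\label{explength}
\dist_{\A}(1,g)=\inf\Big\{\sum\|x_k\|:\ g=e^{x_1}\cdots e^{x_m}\Big\}.
\end{equation}
So piecewise $C^1$ paths define the same distance, and if $\dist_{\A}(1,g)<T$ there is a path on $[0,T]$ from $1$ to $g$ with constant speed less than $1$. Finally, $\gamma$ has speed at most $c$ if and only if
\begin{equation}\label{quad}
\gamma'\gamma'^*\le c^2\gamma\gamma^*.
\end{equation}
\end{rem}

A \textit{control} is a Bochner measurable map $X:[0,T]\to\A$ with $\|X\|_\infty\le1$. Let $\gamma_X$ solve $\gamma'=\gamma X$, $\gamma(0)=1$. The endpoints $\gamma_X(T)$ form a dense subset of $B_T(\A)$. Put $\Lambda_X(Y)=\int_0^T\gamma_XY\gamma_X^{-1}dt$. From $(\gamma_Y\gamma_X^{-1})'=\gamma_Y(Y-X)\gamma_X^{-1}$ we obtain, for controls $X,Y$ and $0\le\eps\le1$,
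\begin{equation}\label{var}
\gamma_{X+\eps(Y-X)}(T)=\big(1+\eps\Lambda_X(Y-X)\big)\gamma_X(T)+O(\eps^2),
\end{equation}
with a constant that depends only on $T$.

\begin{defi}[Momentum]
For $\varphi\in\A^*$ and $g\in G_{\A}$ let $\varphi_g(x)=\varphi(gxg^{-1})$. If $\gamma$ has speed at most $1$, the \textit{defect} of $\varphi$ along $\gamma$ is
$$
\Delta(t)=\|\varphi_{\gamma(t)}\|-\re\varphi_{\gamma(t)}\big(\gamma(t)^{-1}\gamma'(t)\big)\ge0 .
$$
We say that $\varphi$ is a \textit{momentum} of $\gamma$ if $\varphi\ne0$ and $\Delta=0$.
\end{defi}

For $\gamma=\gamma_X$ the map $t\mapsto\varphi_{\gamma(t)}$ is norm continuous, so using step functions we find
\begin{equation}\label{supdef}
\sup\{\re\varphi(\Lambda_X(Y-X)):Y\textrm{ a control}\}=\int_0^T\Delta\,dt.
\end{equation}

\begin{prop}\label{pmp}
Every minimal path of unit speed has a momentum.
\end{prop}
\begin{proof}
After a left translation the path is $\gamma_X$. The convex set $\mathcal C=\{\Lambda_X(Y):\|Y\|_\infty<1\}$ is open, since $z\mapsto\gamma_X^{-1}z\gamma_X/T$ is a bounded right inverse of $\Lambda_X$. Suppose that $\Lambda_X(X)=\Lambda_X(Y)$ with $\|Y\|_\infty=1-\delta<1$. The control $X+\eps(Y-X)$ gives a path of length at most $T(1-\eps\delta)$, and by (\ref{var}) and (\ref{gron}) it ends at distance $O(\eps^2)$ from $\gamma_X(T)$. This contradicts minimality. Hence a nonzero $\varphi$ separates $\Lambda_X(X)$ from $\mathcal C$, and its defect vanishes by (\ref{supdef}).
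\end{proof}

\section{Momenta and the positive cone}\label{cone}

By (\ref{quad}), the bound on the speed is a quadratic constraint. We now construct Lagrange multipliers for it. Recall the polar decomposition \cite[Theorem 1.14.4]{sakai} of $\psi\in\A^*$: it consists of a positive functional $|\psi|$ of norm $\|\psi\|$ and a partial isometry $v\in\A^{**}$, with
$$
\psi(x)=|\psi|(xv^*),\qquad |\psi|(x)=\psi(xv).
$$

\begin{defi}[The weights of a functional]
Fix $\varphi\in\A^*$. For $g\in G_{\A}$ let $v_g$ be the partial isometry of $\varphi_g$, and let $\mu_g$ be the positive functional
$$
\mu_g(x)=|\varphi_g|\big(g^{-1}x(g^{-1})^*\big).
$$
\end{defi}

The map $g\mapsto\mu_g$ is Lipschitz for Thompson's part metric of the dual cone:

\begin{lema}\label{thompson}
For $g,h\in G_{\A}$ we have $\mu_h\le\|h^{-1}g\|^2\mu_g$.
\end{lema}
\begin{proof}
Let $k=h^{-1}g$ and $l=|\varphi_g|$, so that $\mu_g(gxg^*)=l(x)$. With $c=k^*v_hkv_g^*$ we have
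$$
\mu_h(gxg^*)=\varphi_h(kxk^*v_h)=\varphi_g(xk^*v_hk)=l(xc).
$$
Thus $x\mapsto l(xc)$ is positive, and we can use an argument of Sakai \cite[Section 1.24]{sakai}. Being Hermitian, this functional satisfies $l(xc)=l(c^*x)$ on $\A^{**}$. For $x\ge0$ and $m\ge1$, the Cauchy--Schwarz inequality gives
$$
|l(xc^m)|^2\le l(x)\,l(c^{*m}xc^m)=l(x)\,l(xc^{2m}).
$$
Iterating, $l(xc)\le l(x)^{1-2^{-j}}(\|l\|\|x\|)^{2^{-j}}\|c\|$ for all $j\ge1$. Therefore $l(xc)\le\|c\|\,l(x)\le\|k\|^2l(x)$.
\end{proof}

We also need an inequality of Wirtinger type. Let
$$
\kappa(t)=\frac1t-1\quad(0<t\le1),\qquad \kappa(t)=1-\frac1{2-t}\quad(1\le t<2).
$$

\begin{lema}\label{wirt}
Let $0<T<2$. Let $y\ge0$ be Lipschitz and $u\ge0$ be bounded and measurable on $[0,T]$, with $y(0)=0$ and $|y'|\le y+u$. Then
$$
\kappa(T)y(T)^2\le\int_0^T(u^2-y^2)\,dt.
$$
If equality holds and $y(T)=0$, then $y=0$.
\end{lema}
\begin{proof}
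Since $\kappa'=-(1+|\kappa|)^2$, we have
$$
(\kappa y^2)'\le\kappa'y^2+2|\kappa|y(y+u)=u^2-y^2-(u-|\kappa|y)^2.
$$
We integrate, noting that $\kappa y^2\to0$ as $t\to0$. Equality forces $u=|\kappa|y$, hence $|y'|\le(1+|\kappa|)y$, and the last claim follows from Gronwall's inequality.
\end{proof}

The following estimate compares a path in $G_{\A}$ with a competitor that may live in another algebra. We use $C$ for absolute constants.

\begin{prop}\label{key}
Let $0<T<2$, let $\varphi\in\A^*$ and let $\Phi:\B\to\A^{**}$ be ucp. Let $\gamma\subset G_{\A}$ and $\beta\subset G_{\B}$ be paths on $[0,T]$ starting at $1$, with speeds at most $1$ and at most $c\le1$ respectively. Put $g=\gamma(T)$, $b=\beta(T)$, $h=\Phi(b)$ and
$$
N=\Phi(bb^*)-hh^*+(h-g)(h-g)^*\ge0 .
$$
If $\Delta$ is the defect of $\varphi$ along $\gamma$, then
\begin{multline*}
2\re\varphi(hg^{-1}-1)+\kappa(T)\mu_g(N)+(1-c^2)\int_0^T\mu_\gamma(\Phi(\beta\beta^*))\,dt\\
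\le C\Big(\|\varphi\|\int_0^T\Delta\,dt\Big)^{1/2}.
\end{multline*}
\end{prop}
\begin{proof}
Represent $\A^{**}$ faithfully on a Hilbert space and take a Stinespring dilation $\Phi(x)=p\pi(x)p^*$, with $pp^*=1$. Let $\mathcal E$ be the linear span of the operators $ap\pi(x)$ with $a\in\A^{**}$, $x\in\B$. For $\xi,\eta\in\mathcal E$ we have $\xi\eta^*\in\A^{**}$, so
$$
\langle\xi,\eta\rangle_t=\re\mu_{\gamma(t)}(\xi\eta^*)
$$
is a real semi-inner product. By (\ref{gron}) and Lemma \ref{thompson}, its seminorm satisfies $|\xi|_t\le C\|\varphi\|^{1/2}\|\xi\|$ and $|\xi|_t\le e^{|t-s|}|\xi|_s$. Put
$$
\zeta=p\pi(\beta)-\gamma p,\qquad y(t)=|\zeta(t)|_t,\qquad u(t)=|\zeta'(t)|_t.
$$
The two bounds show that $y$ is Lipschitz and $|y'|\le y+u$. Moreover $y(0)=0$ and $y(T)^2=\mu_g(N)$.

\smallskip

Fix $t$ and write $X=\gamma^{-1}\gamma'$, $l=|\varphi_\gamma|$, $v=v_\gamma$. We have $|\gamma ap|_t^2=l(aa^*)$ for $a\in\A^{**}$, and $\re l(Xv^*)=\|l\|-\Delta$. Since $X$ and $v$ are contractions, expanding the squares gives
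\begin{equation}\label{errors}
|\gamma vp-\gamma'p|_t^2+\big(|\gamma p|_t^2-|\gamma'p|_t^2\big)\le2\Delta,\qquad |\gamma vX^*p-\gamma p|_t^2\le2\Delta,
\end{equation}
where the term in parentheses is nonnegative. Let $f=\re\varphi(\zeta p^*\gamma^{-1})$. Then $f(0)=0$ and $f(T)=\re\varphi(hg^{-1}-1)$. As $\varphi(a\gamma^{-1})=\mu_\gamma(av^*\gamma^*)$ for $a\in\A^{**}$, we get from (\ref{errors})
\begin{align*}
f'&=\re\varphi\big((\zeta'p^*-\zeta p^*X)\gamma^{-1}\big)=\langle\zeta',\gamma vp\rangle_t-\langle\zeta,\gamma vX^*p\rangle_t\\
&\le\langle\zeta',\gamma'p\rangle_t-\langle\zeta,\gamma p\rangle_t+\sqrt{2\Delta}\,(u+y).
\end{align*}
On the other hand, (\ref{quad}) for $\beta$ and (\ref{errors}) give
\begin{align*}
-(1-c^2)\mu_\gamma(\Phi(\beta\beta^*))&\ge|\gamma'p+\zeta'|_t^2-|\gamma p+\zeta|_t^2\\
&\ge-2\Delta+2\langle\zeta',\gamma'p\rangle_t-2\langle\zeta,\gamma p\rangle_t+u^2-y^2.
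\end{align*}
The quantities $\Delta,u^2,y^2$ are at most $C\|\varphi\|$. Combining the last two displays,
\begin{equation}\label{point}
2f'+u^2-y^2+(1-c^2)\mu_\gamma(\Phi(\beta\beta^*))\le C(\|\varphi\|\Delta)^{1/2}.
\end{equation}
It remains to integrate and to apply Lemma \ref{wirt}.
\end{proof}

\section{Minimal paths and geodesic distance in $G_{\A}$}\label{minimal}

\begin{teo}\label{geod}
Let $\A$ be a $C^*$-algebra and let $\gamma:[0,T]\to G_{\A}$ have unit speed, with $\gamma(0)=1$ and $T\le2$. Then $\gamma$ is minimal if and only if it has a momentum $\varphi$. If $T<2$ and $|\varphi|$ is faithful on $\A$, then $\gamma$ is the only unit speed minimal path joining its endpoints.
\end{teo}
\begin{proof}
Necessity is Proposition \ref{pmp}. Let $\varphi$ be a momentum; by continuity we may assume $T<2$. If $\gamma$ is not minimal, there is a path $\beta$ on $[0,T]$ with the same endpoints and speed at most $c<1$. Proposition \ref{key}, with $\Phi$ the identity, gives $\int\mu_\gamma(\beta\beta^*)\,dt\le0$. This is impossible, since $\mu_\gamma\ne0$ and $\beta$ is invertible.

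If $\beta$ is another unit speed minimal path, integrating (\ref{point}) gives $\int(u^2-y^2)\,dt\le0$, so $y=0$ by Lemma \ref{wirt}. When $\mu_1=|\varphi|$ is faithful, so is every $\mu_g$ by Lemma \ref{thompson}, and $\beta=\gamma$.
\end{proof}

In particular, a path with a momentum is minimal on every subinterval of length $2$. The constant cannot exceed $\pi$, because $t\mapsto e^{it}$ has the momentum $-il$ for any state $l$.

\subsection{Matrices and the free rigid body}\label{rigid}

Let $\A=M_n(\mathbb C)$. Here any two points are joined by a minimal path, since the space is a complete, locally compact length space. Recall \cite{arnold,manakov} that a path $R$ of unitary (classically, orthogonal) matrices is a motion of the \textit{free rigid body} with mass matrix $J>0$ if
\begin{equation}\label{euler}
m'=[m,\omega],\qquad\textrm{where }\ \omega=R^{-1}R',\quad m=J\omega+\omega J.
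\end{equation}

\begin{teo}\label{top}
Let $\gamma$ be a unit speed path with $\gamma(0)=1$ and momentum $\Tr(P_0\,\cdot\,)$. Put $P=\gamma^{-1}P_0\gamma$. Then $K=P-P^*$ and the singular values of $P$ are constant, and
\begin{equation}\label{lax}
(|P|^2)'=[K,|P|].
\end{equation}
Every invertible $P_0$ is the momentum of a unique such path, defined for all $t\in\mathbb R$. In that case $|P|=RJR^{-1}$, where $R$ is the motion of the free rigid body with $J=|P_0|$, $R(0)=1$ and $m(0)=K$, and $\gamma$ is recovered from the linear equation
$$
(\gamma^{-1})'=-RJR^{-1}\gamma^{-1}P_0^{-1}.
$$
\end{teo}
\begin{proof}
Let $X=\gamma^{-1}\gamma'$. The momentum condition reads $\re\Tr(PX)=\Tr|P|$. If $P=\sum c_j\xi_j\eta_j^*$ is a singular value decomposition with $c_j>0$, it says that $X\xi_j=\eta_j$, and hence $X^*\eta_j=\xi_j$. Thus $XP=|P|$ and $PX=|P^*|$. It follows that $P'=[P,X]=|P^*|-|P|$ is self-adjoint, so $K$ is constant. Differentiating $P^*P$ and using $|P^*|P=P|P|$ gives (\ref{lax}), which shows that $\Tr|P|^{2k}$ is constant for every $k$.

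If $P_0$ is invertible, the momentum condition is the smooth differential equation $\gamma'=\gamma|P|P^{-1}$. Its solution has unit speed, so it exists for all times. Let $w$ be the skew-adjoint solution of $w|P|+|P|w=K$, and let $R'=wR$, $R(0)=1$. Then (\ref{lax}) becomes $(|P|^2)'=[w,|P|^2]$, so $|P|=RJR^{-1}$. The matrices $\omega=R^{-1}wR$ and $m=R^{-1}KR$ satisfy (\ref{euler}). Finally, $(\gamma^{-1})'P_0=-XP\gamma^{-1}=-|P|\gamma^{-1}$.
\end{proof}

\begin{rem}[Integration of the equation]
Equation (\ref{lax}) is Manakov's Lax equation $(|P|^2+\lambda K)'=[|P|^2+\lambda K,\lambda^{-1}|P|]$, and
$$
|P|^2+\lambda K-\lambda^2=(P^*+\lambda)(P-\lambda)
$$
is the factorization of Moser and Veselov. If $P_0\psi_0=\lambda\psi_0$ with $\lambda\ne0$, then $\psi=\gamma^{-1}\psi_0$ lies in the kernel of this matrix and $\psi'=-\lambda^{-1}|P|\psi$. For generic $P_0$ the kernel is a line, so $\gamma$ is obtained from $R$ by quadratures. Every motion (\ref{euler}) with $R(0)=1$ occurs after rescaling time, because $u\mapsto uJ-Ju^*$ maps a neighbourhood of $1$ in the unitary group onto a neighbourhood of $0$ in its Lie algebra.
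\end{rem}

\subsection{Completely positive maps and convexity}

In infinite dimensions nearest points need not exist, and this is why we allowed a defect in Proposition \ref{key}.

\begin{lema}\label{rho}
Let $\Phi:\B\to\A^{**}$ be ucp, let $\dist_{\B}(1,b)<T<2$, and assume that $h=\Phi(b)\in\A$. Let $\rho=\inf\{\|h-g\|:g\in B_T(\A)\}$.
\begin{enumerate}
\item If $T\le1$, then $\rho=0$.
\item If $\Phi(bb^*)=hh^*$, then $\rho\le C|\kappa(T)|\rho^2$.
\end{enumerate}
\end{lema}
\begin{proof}
Suppose that $\rho>0$. For small $\eps>0$ choose a control $X$ such that $g=\gamma_X(T)$ satisfies $\|h-g\|\le\rho+\eps^2$. By (\ref{var}), the elements
$$
h-g-\eps\Lambda_X(Y-X)g,\qquad Y\textrm{ a control},
$$
have norm at least $\rho-C\eps^2>0$, and they form a convex set. So there is $\psi\in\A^*$ of norm one whose real part is at least $\rho-C\eps^2$ on this set. Let $\varphi(x)=\psi(xg)$, so that $\|\varphi\|\le e^2$. Taking $Y=X$ gives $\re\varphi(hg^{-1}-1)\ge\rho-C\eps^2$. Taking the supremum over $Y$ and using (\ref{supdef}) gives $\int\Delta\le C\eps$. By Proposition \ref{key},
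$$
2\rho+\kappa(T)\mu_g(N)\le C\sqrt\eps.
$$
In the first case $\kappa(T)\ge0$, and in the second $\mu_g(N)\le C(\rho+\eps^2)^2$. We let $\eps\to0$.
\end{proof}

\begin{teo}\label{ucp}
Let $\Phi:\B\to\A$ be ucp. Then $\Phi(B_r(\B))\subset B_r(\A)$ for every $0<r\le1$.
\end{teo}
\begin{proof}
If $\dist_{\B}(1,b)<r$, then $\Phi(b)$ lies in the closed set $B_r(\A)$ by Lemma \ref{rho}. Such elements $b$ are dense in $B_r(\B)$.
\end{proof}

\begin{coro}
The ball $B_r(\A)$ is convex if and only if $r\le1$. In particular the radius in Theorem \ref{ucp} is optimal.
\end{coro}
\begin{proof}
For $r\le1$ apply the theorem to the maps $\A\oplus\A\to\A$, $(x,y)\mapsto sx+(1-s)y$. For $r>1$, the scalars $\exp(-re^{\pm i\theta})$ belong to $B_r(\A)$, and their mean is $e^{-r}(1+(r-r^2)\theta^2/2+O(\theta^4))$. For small $\theta\ne0$ this is less than $e^{-r}$, so it is not in $B_r(\A)$ by (\ref{gron}).
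\end{proof}

\begin{coro}
Let $\M$ be a von Neumann algebra. Then $B_r(\M)$ is weak* compact for $r\le1$, and any two points of $G_{\M}$ at distance less than $2$ are the endpoints of an isometrically embedded interval.
\end{coro}
\begin{proof}
Let $(g_i)_{i\in I}\subset B_r(\M)$ converge weak* to $g$, and let $r'>r$. By (\ref{gron}), each $g_i$ is a product of $m$ factors within $e^{r'/m}-1$ of the identity. In $\ell^\infty(I,\M)$, the distance from $1$ to $(g_i)$ is therefore at most $-m\log(2-e^{r'/m})$, which tends to $r'$ as $m\to\infty$. So this distance is at most $r$. The weak* limit along an ultrafilter refining the order filter of $I$ is ucp, hence $g\in B_r(\M)$.

If $\dist_{\M}(1,g)=2r<2$, the compact sets $B_{r'}(\M)\cap gB_{r'}(\M)$ with $r<r'\le1$ are nested and nonempty. A point of their intersection is a midpoint of $1$ and $g$. Repeated bisection and completeness give the interval.
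\end{proof}

\section{Isometric subgroups and weak expectations}\label{weak}

\begin{defi}
Let $\A\subset\B$ be $C^*$-algebras. We say that $G_{\A}\subset G_{\B}$ is \textit{locally isometric} if $\dist_{\A}(1,g)=\dist_{\B}(1,g)$ for all $g$ in some neighbourhood of $1$ in $G_{\A}$. A \textit{weak expectation} is a ucp map $\B\to\A^{**}$ which is the identity on $\A$.
\end{defi}

The existence of a weak expectation is Kirchberg's relative weak injectivity \cite{kirchberg}, and for $\B=\bh$ it is Lance's weak expectation property \cite{lance}. For a von Neumann algebra $\M\subset\bh$ it is equivalent to \textit{injectivity}, the existence of a ucp projection of $\bh$ onto $\M$, as one sees by composing with the canonical map $\M^{**}\to\M$.

\begin{teo}\label{main}
For an inclusion $\A\subset\B$ of $C^*$-algebras, the following are equivalent:
\begin{enumerate}
\item There is a weak expectation $\B\to\A^{**}$.
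\item For every $n$ and every $g\in B_2(M_n(\A))$,
$$\dist_{M_n(\A)}(1,g)=\dist_{M_n(\B)}(1,g).$$
\item For every $n$, the inclusion $G_{M_n(\A)}\subset G_{M_n(\B)}$ is locally isometric.
\end{enumerate}
\end{teo}
\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)$]
Weak expectations pass to matrices, so we take $n=1$. By continuity we may assume that $T_0=\dist_{\A}(1,g)<2$. If $\dist_{\B}(1,g)<T_0$, apply the second part of Lemma \ref{rho} with $b=g$ and $T\uparrow T_0$. The number $\rho$ is positive and tends to $0$, while $\kappa(T)$ stays bounded, a contradiction. Hence $\dist_{\B}(1,g)=T_0$. The second implication is clear.
\end{proof}

For the remaining implication we expand the distance to second order around the path $e^{it}$. This leads to an operator-valued variational problem, and the weak expectation will be read off its Euler--Lagrange equation.

\subsection{The second order problem}

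Fix $0<T\le1/4$.

\begin{defi}[Energy]
For a path $\beta:[0,T]\to\A$ with $\beta(0)=0$, let
$$
q(\beta)=(\beta'+i\beta)(\beta'+i\beta)^*-\beta\beta^*,\qquad E(\beta)=\int_0^Tq(\beta)\,dt\in\A_{sa}.
$$
For self-adjoint paths, $q(\beta)=\beta'^2+i[\beta,\beta']$. Given $b\in\A_{sa}$, let $U_{\A}(b)$ be the set of $Z\in\A_{sa}$ such that $Z>E(\beta)$ for some path $\beta\subset\A_{sa}$ from $0$ to $b$.
\end{defi}

For a state $l$ let $\h_l$ be the Hilbert space obtained from $\A$ with the seminorm $|x|=l(xx^*)^{1/2}$, and let $\K_l$ be the closure of $\A_{sa}$ in it. Then $l\circ E$ extends to a continuous quadratic form $E_l$ on the Sobolev space of $H^1$ paths in $\h_l$ that vanish at $0$. Since $\int|\beta|^2\le T^2\int|\beta'|^2$, we have
\begin{equation}\label{coer}
E_l(\beta)\ge\int_0^T\big(|\beta'|^2-2|\beta||\beta'|\big)dt\ge\frac12\int_0^T|\beta'|^2dt\ge\max_t|\beta(t)|^2.
\end{equation}
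In particular $E(\beta)\ge\beta(t)\beta(t)^*\ge0$. Being quadratic and positive, $E$ is convex for the order of $\A$. So $U_{\A}(b)$ is open, convex and stable under the addition of positive elements.

\begin{lema}\label{blow}
Let $b,Z\in\A_{sa}$ and $g_\eps=e^{iT}(1+\eps b-i\eps^2Z/2)$.
\begin{enumerate}
\item If $Z\in U_{\A}(b)$, then $\dist_{\A}(1,g_\eps)<T$ for all small $\eps>0$.
\item If $\dist_{\A}(1,g_\eps)<T$ for all small $\eps>0$, then $Z\in\overline{U_{\A}(b)}$.
\end{enumerate}
Consequently, if $G_{\A}\subset G_{\B}$ is locally isometric and $T$ is small enough, then $U_{\B}(b)\cap\A=U_{\A}(b)$ for all $b\in\A_{sa}$.
\end{lema}
\begin{proof}
Write a path from $1$ to $g_\eps$ as $\gamma=e^{it}(1+\eps\beta_\eps)$, so that $\beta_\eps$ joins $0$ to $b-i\eps Z/2$. A direct computation gives
\begin{equation}\label{exact}
\gamma'\gamma'^*-\gamma\gamma^*=\eps^2q(\beta_\eps)+2\eps\im\beta_\eps'.
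\end{equation}

(1) Let $\beta$ be a self-adjoint path from $0$ to $b$ with $c=(Z-E(\beta))/T>0$, and put
$$
\beta_\eps(t)=\beta(t)-\frac{i\eps}2\int_0^t(q(\beta)+c)\,ds.
$$
Then (\ref{exact}) equals $-\eps^2c+O(\eps^3)$, uniformly in $t$. For small $\eps$ the path $\gamma$ lies in $G_{\A}$, and by (\ref{quad}) its length is less than $T$.

\smallskip

(2) Take paths $\gamma$ of speed at most $1$, so that (\ref{exact}) is nonpositive. Integrating gives $E(\beta_\eps)\le Z$. Since $q(\beta_\eps)\ge-\beta_\eps\beta_\eps^*\ge-Z$, we also get $2\im\beta_\eps'\le\eps Z$. In view of the values of $\im\beta_\eps$ at the endpoints, it follows that
$$
-\eps(1+T)Z\le2\im\beta_\eps(t)\le\eps TZ\qquad\textrm{for all }t.
$$
Fix a state $l$. By (\ref{coer}), a sequence of the $\beta_\eps$ with $\eps\to0$ converges weakly in the Sobolev space to some $\beta$. This limit joins $0$ to $b$, it takes values in $\K_l$ by the last display, and $E_l(\beta)\le l(Z)$ because $E_l$ is continuous and convex. We can approximate $\beta$ in $H^1$ by polygonal paths in $\A_{sa}$ with the same endpoints, so the infimum of $l$ on $U_{\A}(b)$ is at most $l(Z)$. If $Z\notin\overline{U_{\A}(b)}$, a separating functional would be bounded below on $U_{\A}(b)$, hence a positive multiple of a state. This is a contradiction.

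\smallskip

For the last assertion choose $T$ so that the two distances from $1$ agree near $e^{iT}$. If $Z\in U_{\B}(b)\cap\A$, then $Z-\delta\in U_{\B}(b)$ for some $\delta>0$. By (1) in $\B$ and (2) in $\A$ we get $Z-\delta\in\overline{U_{\A}(b)}$, and so $Z\in U_{\A}(b)$.
\end{proof}

Matrices allow us to treat several elements at once. A \textit{loop} is a self-adjoint path that vanishes at $0$ and at $T$. For $x_1,\dots,x_k\in\A_{sa}$, let $W_{\A}(x_1,\dots,x_k)$ be the set of $Z\in\A_{sa}$ such that
$$
Z>\sum_{j=1}^kE(\eta_j)\quad\textrm{for some loops }\eta_j\subset\A\textrm{ with }\int_0^T\eta_j\,dt=x_j.
$$
This set is again nonempty, open, convex and stable under the addition of positive elements. We fix a scalar loop $\chi$ with $\int\chi=1$.

\begin{lema}\label{several}
Let $n=2^k$ and assume that $G_{M_n(\A)}\subset G_{M_n(\B)}$ is locally isometric. If $T$ is small enough, then for all $x_1,\dots,x_k\in\A_{sa}$,
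$$
W_{\B}(x_1,\dots,x_k)\cap\A\subset\overline{W_{\A}(x_1,\dots,x_k)}.
$$
\end{lema}
\begin{proof}
Index the basis of $\mathbb C^n$ by $\{0,1\}^k$, and let $u_j$ be the permutation matrix that changes the $j$-th digit. These are self-adjoint unitaries with zero diagonal, and $u_iu_j$ has zero diagonal for $i\ne j$. Let $D$ be a real diagonal matrix with distinct entries. For $s>0$ put $b=sTD/2$. Every self-adjoint path from $0$ to $b$ has the form $tb/T+\theta$ with $\theta$ a loop, and integration by parts gives
\begin{equation}\label{shift}
E(tb/T+\theta)=b^2/T+E(\theta)+is\big[\textstyle\int\theta,\,D\big].
\end{equation}

Let $Z\in\A$ and let $\eta_j\subset\B$ be loops with $\int\eta_j=x_j$ and $Z_0=\sum E(\eta_j)<Z$. Put $\eta=\sum\eta_j\otimes u_j$ and $x=\sum x_j\otimes u_j$. The diagonal part of $E(\eta)$ is $Z_0\otimes1$, so there is a self-adjoint $c\in M_n(\B)$ with $E(\eta)+i[c,D]=Z_0\otimes1$. For $\theta=\eta+\chi c/s$, the value of (\ref{shift}) is
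$$
b^2/T+is[x,D]+Z_0\otimes1+O(1/s).
$$
Hence, for large $s$, the element $b^2/T+is[x,D]+Z\otimes1$ of $M_n(\A)$ belongs to $U_{M_n(\B)}(b)$. By Lemma \ref{blow} and (\ref{shift}), there is a loop $\theta_s\subset M_n(\A)$ with
\begin{equation}\label{inA}
E(\theta_s)+Y_s<Z\otimes1,\qquad Y_s=is\big[\textstyle\int\theta_s-x,\,D\big].
\end{equation}

The matrix $Y_s$ has zero diagonal and $Z\otimes1-Y_s\ge0$, so its entries have norm at most $\|Z\|$. Therefore the off-diagonal entries of $\int\theta_s-x$ are $O(1/s)$. Complete $u_1,\dots,u_k$ to a basis $(u_j)$ of self-adjoint matrices, orthonormal for the normalized trace $\tr$, and write $\theta_s=\sum\theta_{s,j}\otimes u_j$. The $\theta_{s,j}$ are loops in $\A$, and $\int\theta_{s,j}=x_j+O(1/s)$ for $j\le k$. Applying $\mathrm{id}\otimes\tr$ to (\ref{inA}), we get
$$
\sum_{j\le k}E(\theta_{s,j})\le\sum_{j\le n^2}E(\theta_{s,j})=(\mathrm{id}\otimes\tr)E(\theta_s)\le Z.
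$$
Finally we add $\chi\cdot(x_j-\int\theta_{s,j})$ to $\theta_{s,j}$, which restores the integrals. By the Cauchy--Schwarz inequality for the forms $E_l$, the energies change by $O(1/s)$ in norm. Letting $s\to\infty$ proves the lemma.
\end{proof}

\subsection{Extension of states}

For a state $l$, the space $\K_l$ is a real Hilbert space. Its inner product, and a skew-adjoint contraction $\sigma_l$ on it, are given for $x,y\in\A_{sa}$ by
$$
(x|y)=\tfrac12\,l(xy+yx),\qquad(\sigma_lx|y)=\tfrac12\,l(i[x,y]).
$$
For paths in $\K_l$ we have $E_l(\eta)=\int\big(|\eta'|^2+2(\sigma_l\eta|\eta')\big)dt$. If $\psi$ is a state of $\B$ extending $l$, then $\K_l\subset\K_\psi$ and $\sigma_l$ is the compression of $\sigma_\psi$.

\begin{prop}\label{extension}
Let $n=2^k$ and assume that $G_{M_n(\A)}\subset G_{M_n(\B)}$ is locally isometric. Let $l$ be a state of $\A$ and let $x_1,\dots,x_k\in\A_{sa}$. Then $l$ extends to a state $\psi$ of $\B$ such that $\sigma_\psi x_j=\sigma_lx_j$ for all $j$.
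\end{prop}
\begin{proof}
Take $T$ as in Lemma \ref{several}. By (\ref{coer}), $E_l$ has a unique minimizer $\eta_j$ among the $H^1$ paths in $\K_l$ that vanish at both ends and have integral $x_j$. The loops in $\A$ with integral $x_j$ are dense among these: approximate by polygons and correct the integral with $\chi$. So $m=\sum E_l(\eta_j)$ is the infimum of $l$ on $W_{\A}=W_{\A}(x_1,\dots,x_k)$.

By Lemma \ref{several}, $l>m$ on the open subset $W_{\B}\cap\A$ of $\A_{sa}$. Thus the affine subspace $\{Z\in\A_{sa}:l(Z)=m\}$ misses the open convex set $W_{\B}$. By the Hahn--Banach theorem, there is a bounded real functional $\psi$ on $\B_{sa}$ which is constant on this subspace and strictly larger on $W_{\B}$. Being bounded below on $W_{\B}$, it is positive, and we normalize it to be a state. It vanishes on the kernel of $l$, so it extends $l$, and $\psi>m$ on $W_{\B}$.

Hence the sum of the minima of the $k$ problems does not decrease when $\K_l$ is replaced by $\K_\psi$. None of the minima increases, so each $\eta=\eta_j$ is also the minimizer in $\K_\psi$. Its Euler--Lagrange equation there is
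$$
\int_0^T(\eta'+2\sigma_\psi\eta\,|\,\theta')\,dt=0
$$
for all $\theta\subset\K_\psi$ with zero integral that vanish at both ends. So $\eta'+2\sigma_\psi\eta$ is an affine function of $t$. It follows that $\eta$ is smooth and $\eta'''=-2\sigma_\psi\eta''$. The closed span $S$ of the vectors $\eta''(t)$ is therefore invariant under $\sigma_\psi$, and $S\subset\K_l$. Since $\eta$ vanishes at both ends, it takes values in $S$, and so $x_j=\int\eta\in S$. We conclude that $\sigma_\psi x_j\in\K_l$, which is the claim.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem \ref{main}]
Let $l$ be a state of $\A$. Its extensions $\psi$ to $\B$ form a weak* compact set. For $x\in\A_{sa}$, the condition $\sigma_\psi x=\sigma_lx$ says that
$$
\tfrac12\psi(i[x,b])=(\sigma_lx|b)_{\K_\psi}\qquad\textrm{for all }b\in\B_{sa}.
$$
This condition is closed. Indeed, approximating $\sigma_lx$ by elements $a\in\A_{sa}$ exhibits the right side as a uniform limit of the continuous functions $\psi\mapsto\psi(ab+ba)/2$. By Proposition \ref{extension} and compactness, a single extension $\psi$ satisfies $\sigma_\psi\K_l\subset\K_l$.

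Let $(\pi,\xi)$ be the GNS representation of $\psi$, and let $p$ be the projection onto $\h_0=\overline{\pi(\A)\xi}$, the space of the GNS representation $\pi_l$ of $l$. We identify $\K_\psi$ with $\overline{\pi(\B_{sa})\xi}$. Then $(x|y)$ and $(\sigma_\psi x|y)$ are, up to a sign, the real and the imaginary part of the inner product. As $\K_l$ is invariant under $\sigma_\psi$, its real orthogonal complement in $\K_\psi$ is orthogonal to it in the complex sense, and hence to $\h_0$. Therefore $p\K_\psi\subset\K_l$.

The map $\Phi(b)=p\pi(b)|_{\h_0}$ is a ucp $\A$-bimodule map extending $\pi_l$. Let $c\in\pi_l(\A)'$ be self-adjoint. The functional $\langle\,\cdot\,,c\xi\rangle$ is real on $\K_l$, so $\langle c\,\Phi(b)\xi,\xi\rangle$ is real for $b\in\B_{sa}$. Thus $\langle[c,\Phi(b)]\xi,\xi\rangle=0$ for all $b\in\B$. Replacing $b$ by $a_1^*ba_2$ with $a_1,a_2\in\A$ gives $[c,\Phi(b)]=0$. So $\Phi$ takes values in $\pi_l(\A)''$.

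Finally, $\A^{**}$ is the direct product of the algebras $\pi_l(\A)''$ over a maximal family of states with orthogonal central supports. The product of the corresponding maps $\Phi$ is a weak expectation.
\end{proof}

\subsection{Injective von Neumann algebras}

Here matrices are not needed in the statement.

\begin{teo}\label{inj}
A von Neumann algebra $\M\subset\bh$ is injective if and only if $G_{\M}\subset G_{\bh}$ is locally isometric. In that case $\dist_{\M}(g,h)=\dist_{\bh}(g,h)$ whenever $\dist_{\M}(g,h)\le2$.
\end{teo}
\begin{proof}
In view of Theorem \ref{main}, we only need to show that a locally isometric inclusion forces injectivity. The hypothesis passes to corners: if $p\in\M$ is a projection and $g\in p\M p$ is close to $p$, then Theorem \ref{ucp}, applied to the compression, gives
\begin{align*}
\dist_{p\M p}(p,g)&\le\dist_{\M}(1,g+1-p)\\
&=\dist_{\bh}(1,g+1-p)\le\dist_{\mathsf B(p\h)}(p,g).
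\end{align*}
So we can treat central summands separately. Algebras of type I are injective. If $\M$ is properly infinite, it is unitarily equivalent to $M_n(\M)\subset\mathsf B(\h^n)$ for all $n$, and Theorem \ref{main} applies. There remains the case of an algebra of type II$_1$ with a faithful normal tracial state.

Write $\M=M_8(\N)$ and $\h=\h_0^8$, and let $\tau$ be the induced tracial state of $\N$. Then $\sigma_\tau=0$. Given $x_1,x_2,x_3\in\N_{sa}$, Proposition \ref{extension} provides a state $\psi$ of $\mathsf B(\h_0)$ that extends $\tau$ and satisfies $\psi(x_jb)=\psi(bx_j)$ for all $b$. The elements of $\N$ with this property form a $*$-algebra, which is closed for the $2$-norm of $\tau$ by the Cauchy--Schwarz inequality. Hence $\psi$ is a hypertrace extending $\tau$ for the von Neumann algebra $\mathcal Q$ generated by $x_1,x_2,x_3$. As in \cite{connes}, the formula $\tau(\Phi(b)y)=\psi(by)$, $y\in\mathcal Q$, defines a conditional expectation onto $\mathcal Q$, so $\mathcal Q$ is injective.

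A finite injective algebra with separable predual is generated by two self-adjoint elements. For type I see \cite{pearcy}. For type II$_1$ it is the tensor product of its center with the hyperfinite factor \cite{connes}; the latter has two self-adjoint generators \cite{ss}, and one of them together with the center generates an abelian algebra, which has a single self-adjoint generator. Adding one generator at a time, we conclude that every finitely generated von Neumann subalgebra of $\N$ is injective, and so has a hypertrace extending $\tau$. A weak* cluster point of these states is a hypertrace for $\N$ extending $\tau$. Therefore $\N$ and $\M$ are injective.
\end{proof}

\section{The structure group of a factor}\label{str}

Let $\M$ be a factor, let $\V=\M_{sa}$ be its JB-algebra and let $\Omega$ be the cone of positive invertible elements. The group $\GO$ of linear automorphisms of $\Omega$ is open in the structure group of $\V$, and its Lie algebra consists of the sums $L+D$ of a Jordan multiplication operator and a derivation. As in \cite{ll}, we give it the left-invariant metric of the operator norm of $\mathsf B(\V)$. For $g\in G_{\M}$ and $a\in\M$ put
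$$
\Theta_g(x)=gxg^*,\qquad\theta_a(x)=ax+xa^*.
$$
Bounded Jordan derivations of $\M$ are derivations \cite{sinclair}, and these are inner \cite[Theorem 4.1.6]{sakai}. So the Lie algebra of $\GO$ is $\{\theta_a:a\in\M\}$, and $\Theta$ maps $G_{\M}$ onto the identity component of $\GO$, with the unit circle as its kernel. The next lemma is a real version of Stampfli's formula \cite{stampfli}.

\begin{lema}\label{quot}
We have $\|\theta_a\|=2\min_{s\in\mathbb R}\|a-is\|$ and
$$
\dist_{\GO}(1,\Theta_g)=2\min_{|\lambda|=1}\dist_{\M}(1,\lambda g).
$$
\end{lema}
\begin{proof}
As $\theta_a=\theta_{a-is}$, we only need the lower bound for $\|\theta_a\|$. Suppose first that $\M=\bh$. For a unit vector $\xi$, choose $s$ so that $\eta=(a-is)^*\xi$ has least norm. Then $\langle\eta,\xi\rangle$ is real, so some self-adjoint unitary $x$ satisfies $\|\eta\|x\xi=\eta$, and $\langle\theta_a(x)\xi,\xi\rangle=2\|\eta\|$. Now
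$$
\|(a-is)^*\xi\|^2=\langle aa^*\xi,\xi\rangle-2s\langle(\im a)\xi,\xi\rangle+s^2 .
$$
The joint numerical range of $aa^*$ and $\im a$ is convex, by the Toeplitz--Hausdorff theorem. The minimax theorem then allows us to exchange $\sup_\xi$ and $\min_s$, which gives the formula.

For a general factor let $0\le r<\min_s\|a-is\|$ and let $F\subset\mathbb R$ be finite. The closed ideals generated by $(|a-is|-r)_+$, $s\in F$, are nonzero, so their intersection is nonzero because $\M$ is prime. An irreducible representation $\pi$ that does not vanish on it satisfies $\|\pi(a)-is\|>r$ for $s\in F$. By Kaplansky's density theorem, $\|\theta_a\|\ge2\min_s\|\pi(a)-is\|$. Taking finer and finer sets $F$ in $[-2\|a\|,2\|a\|]$, we get $\|\theta_a\|\ge2r$. The formula for the distance follows from (\ref{explength}), which holds in $\GO$ with the same proof.
\end{proof}

The minimizing $s$ is unique and continuous in $a$, because $\|a-is\|^2-s^2$ is convex in $s$. So every path of speed $2$ in $\GO$ that starts at the identity is $\Theta_\gamma$ for a unit speed path $\gamma\subset G_{\M}$.

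\begin{teo}\label{gogeod}
Let $\gamma:[0,T]\to G_{\M}$ have unit speed, with $\gamma(0)=1$ and $T\le1/2$. Then $\Theta_\gamma$ is a minimal path of length $2T$ in $\GO$ if and only if $\gamma$ has a momentum $\varphi$ with $\varphi(1)\in\mathbb R$.
\end{teo}
\begin{proof}
For necessity, repeat the proof of Proposition \ref{pmp} with $\mathcal C+i\mathbb R1$ in place of $\mathcal C$. Indeed, by Lemma \ref{quot} the endpoint only matters up to a scalar of modulus one. The separating functional satisfies $\re\varphi(i1)=0$.

Conversely, let $g=\gamma(T)$ and suppose that $\dist_{\M}(1,\lambda g)<T$ with $|\lambda|=1$. Proposition \ref{key}, with $\Phi$ the identity, $b=\lambda g$ and $c<1$, gives
$$
|\lambda-1|^2\big(\kappa(T)\|\varphi_g\|-\varphi(1)\big)<0.
$$
This is impossible, because $\kappa(T)\ge1$ and $\varphi(1)=\varphi_g(1)$. Hence $\dist_{\GO}(1,\Theta_g)=2T\ge\Length(\Theta_\gamma)$.
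\end{proof}

\begin{rem}[Geodesics of the connection]
Let $\theta_X=L+D$ and $S=X-X^*$. The geodesic $e^{t(L-D)}e^{2tD}$ of the connection in \cite{ll} is $\Theta_\gamma$ with $\gamma=e^{tX^*}e^{tS}$, and $\gamma^{-1}\gamma'=e^{-tS}Xe^{tS}$. Take $X=E_{21}+\frac12E_{32}\in M_3(\mathbb C)$, where the $E_{ij}$ are matrix units; then $\|X\|=1$ and $\|\theta_X\|=2$. By Theorem \ref{top} and its proof, a momentum would have $P=ce^{-tS}E_{12}e^{tS}$ with $c>0$ constant, and $P-P^*$ would be constant. But $S$ does not commute with $E_{12}-E_{21}$. So neither $\gamma$ nor $\Theta_\gamma$ is minimal on any interval.
\end{rem}

\begin{teo}\label{goinj}
Let $\M\subset\bh$ be a factor, and let $\widetilde\Omega$ be the positive cone of $\bh$. Then $\M$ is injective if and only if the natural embedding of the identity component of $\GO$ into $\mathsf G(\widetilde\Omega)$ is isometric near the identity.
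\end{teo}
\begin{proof}
If $\M$ is injective, apply Theorem \ref{ucp} to a conditional expectation and use Lemma \ref{quot}. For the converse we may assume that $\M$ is infinite dimensional, and we choose nonzero projections in $\M$ with $p+p_1+p_2=1$. Let $g\in p\M p$ be close to $p$, let $T=\dist_{\mathsf B(p\h)}(p,g)$, and put
$$
h=g+e^{iT}p_1+e^{-iT}p_2 .
$$
Then $\dist_{\bh}(1,h)\le T$. By the hypothesis and Lemma \ref{quot}, $\lambda h\in B_T(\M)$ for some $|\lambda|=1$. Theorem \ref{ucp}, applied to states supported on $p_1$ and on $p_2$, shows that both scalars $\lambda e^{\pm iT}$ lie in $B_T(\mathbb C)=\{e^z:|z|\le T\}$. This forces $\lambda=1$. Applying the same theorem to the compression by $p$, we get $\dist_{p\M p}(p,g)\le T$. By Theorem \ref{inj} the corner $p\M p$ is injective, and therefore so is the factor $\M$.
\end{proof}

Two questions remain open. The best constant in Theorem \ref{geod} lies between $2$ and $\pi$, and we do not know its value. Also, our proofs use the associative product through (\ref{quad}): is there a uniform length below which paths with a momentum are minimal in the group $\GO$ of every JB-algebra?

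\end{document}
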